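\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rc}[1]{\underline{#1}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\args}{\mathsf{args}}
\newcommand{\nm}{\mathsf{names}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\eps}{\varepsilon}

\title{A Near-Linear Unification Algorithm for\\ Higher-Order Rational Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Pfenning showed that pattern unification on higher-order rational terms (regular B\"ohm trees) is decidable and has most general unifiers. Their algorithm can take a factorial number of steps, and they left the complexity open. We give a deterministic algorithm that runs in time $O(n\log n)$ and returns a most general unifier of size $O(n)$. On flattened problems it runs in time $O(n\,\alpha(n))$, the bound known for first-order rational unification. We also drop the requirement that the variables in an argument list be distinct, and show that unifiability remains decidable but becomes \textsc{ExpTime}-complete.
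\end{abstract}

\section{Introduction}

A logical framework reconstructs the omitted parts of a term by solving equations between $\lambda$-terms. It usually relies on Miller's pattern fragment \cite{Miller}, in which metavariables are applied only to distinct bound variables. Chen and Pfenning \cite{CP} extended pattern unification to the circular terms of the framework CoLF \cite{CoLF}, where two terms are equal if they unfold to the same infinite tree. For example, the equation
\begin{equation}\label{eq:ex}
\lambda x\,y\,z.\,F\,x\,y\,z\;\doteq\;\lambda x\,y\,z.\,c\,(F\,y\,x\,z)\,z
\end{equation}
has no finite solution. Its most general unifier is $F=\lambda x\,y\,z.\,\rc s\,z$, where the recursion constant $\rc s$ is defined by $\rc s=_d\lambda z.\,c\,(\rc s\,z)\,z$.

The main theorem of \cite{CP} says that solvability of such problems is decidable and that solvable problems have most general unifiers. It gives no time bound, and the saturation algorithm behind it is not polynomial. To see this, let $\pi_1,\pi_2$ generate the permutations of $\bar x=x_1\dots x_k$, and consider
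\[
\rc r=_d\lambda\bar x.\,c\,(\rc r\,\pi_1\bar x)\,(\rc r\,\pi_2\bar x),\qquad
\rc s=_d\lambda\bar x.\,c\,(\rc s\,\bar x)\,(\rc s\,\bar x),\qquad
\lambda\bar x.\,\rc r\,\bar x\doteq\lambda\bar x.\,\rc s\,\bar x .
\]
This problem has size $O(k)$. Saturation derives $\rc r\,\pi\bar x\doteq\rc s\,\bar x$ for all $k!$ permutations $\pi$, and none of these equations is a renaming of another.

We show that the problem can be solved in time within a logarithmic factor of the optimum. Below, $\alpha$ is the inverse Ackermann function.

\begin{theorem}\label{thm:main}
Given a higher-order rational pattern problem of size $n$, a deterministic algorithm decides in time $O(n\log n)$ whether it has a unifier. If it does, the algorithm returns a most general unifier of size $O(n)$.

The same can be done in time $O(N\alpha(N))$, where $N=n+\sum_t|\FV(t)|$ and $t$ ranges over the subterm occurrences of base type.
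\end{theorem}

There is no bound on arities, on the order of types, or on the number of bound variables. We have $N=O(n)$ for first-order problems, and also for the flattened problems on which the algorithm of \cite{CP} operates, where every argument of a head is a call to a metavariable or recursion constant. The first bound does not follow from the second, because flattening a term such as $\lambda\bar x.\,c\,x_1\,(c\,x_2\,(\cdots))$ squares its size.

CoLF allows a variable to be repeated in an argument list. Chen and Pfenning exclude this in order to keep most general unifiers. Our second result extends their decidability theorem to such problems and determines the exact cost.

\begin{theorem}\label{thm:rep}
If metavariables and recursion constants may be applied to arbitrary lists of bound variables, then unifiability is \textsc{ExpTime}-complete. A problem that has a unifier in infinite trees also has a rational one.
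\end{theorem}

The algorithm first unifies the shapes of the terms and ignores the identity of variables. What remains is to find the set of positions at which each variable occurs. These sets satisfy a system of word constraints, which has linear size once non-branching paths are contracted. We solve it by looking at the lengths of the words and at a few of their letters, and we compare the words themselves afterwards in a single sweep.

We first treat these systems, which involve no binders (Section~\ref{sec:sets}), and then reduce pattern unification to them (Section~\ref{sec:ho}). Both sections state the problem, give the algorithm, and end with its correctness proof. Section~\ref{sec:rep} treats repeated arguments. Running times refer to a RAM with $O(\log n)$-bit words. Symbols and types are given as indices into tables, so they can be compared in constant time.

\section{Unification of Position Sets}\label{sec:sets}

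\subsection{Problem Formulation}\label{sec:setsdef}

Fix a forest $\mathcal F$ with $O(n)$ nodes whose edges carry letters from $\{0,\dots,n\}$. A word is \emph{stored} if it is read along a downward path of $\mathcal F$. We represent it by the last node and the length of the path.

After $O(n\log n)$ preprocessing, each of the following takes time $O(\log n)$: finding an ancestor at a given depth or a lowest common ancestor, extracting a letter or a factor of a stored word, and testing two stored words for equality. It suffices to record, for each node and each $i$, its $2^i$-th ancestor and an integer identifying the word of length $2^i$ that ends at the node. The integers for $i+1$ are obtained from those for $i$ by radix sort \cite{KMR}.

A \emph{system} has unknowns $X,Y,\dots$ that range over subsets of $\mathbb N^*$, and constraints of three forms.
\begin{center}
\begin{tabular}{lll}
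Shift & $X=wY$ & $w$ a stored word, possibly the empty word $\eps$\\
Fork & $X=\bigcup_{a\in A}aY_a$ & $A$ a sorted list of distinct letters, possibly empty\\
Zero & $X=\emptyset$ &
\end{tabular}
\end{center}
The $Y_a$ are the \emph{branches} of the fork. A system also specifies some non-overlapping \emph{groups} of unknowns. A \emph{model} satisfies all constraints and assigns pairwise disjoint sets to the members of each group. The \emph{size} of a system is its total number of unknowns, constraints and branches.

The \emph{expansion} of a system replaces each shift $X=a_1\cdots a_lY$ with $l\ge1$ by the one-branch forks $X=a_1Z_1,\ Z_1=a_2Z_2,\ \dots,\ Z_{l-1}=a_lY$. We call the new unknowns $Z_j$ \emph{inner}. The expansion may have quadratic size and is never constructed.

Let $\varphi$ assign a \emph{name} to each unknown of the expansion, where $0$ is a special name. The \emph{profile} of a fork $X=\bigcup_{a\in A}aY_a$ is the function that sends $a\in A$ to $\varphi(Y_a)$ and every other letter to $0$. We call $\varphi$ a \emph{naming} if the following hold.
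\begin{enumerate}[(N1)]
\item In every model, unknowns with the same name are equal, and unknowns named $0$ are empty.
\item The two sides of a shift $X=\eps Y$ have the same name. An unknown with a zero constraint is named $0$.
\item The profile of a fork of the expansion depends only on the name of its left side. It is identically $0$ if and only if that name is $0$.
\item Distinct members of a group have distinct names, unless both are named $0$.
\end{enumerate}

\begin{theorem}\label{thm:naming}
For a system of size $O(n)$, a naming of its unknowns can be computed in time $O(n\log n)$. The name of any inner unknown is then available in time $O(\log n)$. For a system of size $m$ in which every shift has the empty word, time $O(m\,\alpha(m))$ suffices.
\end{theorem}

\subsection{The Algorithm}

We maintain a forest on the unknowns, whose trees we call \emph{components}. A non-root $X$ is attached to its parent $Y$ by a shift $X=wY$, called its \emph{link}. Let $\omega(X)$ be the concatenation of the words on the links from $X$ to its root $R$, and let $h(X)=|\omega(X)|$ be the \emph{height} of $X$. The links imply $X=\omega(X)R$.

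Each root may \emph{hold} one fork, whose left side lies in its component and has height $0$. Some unknowns are \emph{marked}, meaning that they are known to be empty.

Initially there are no links, the unknowns with zero constraints are marked, and all shifts and forks are on an \emph{agenda}. We repeatedly remove a constraint from the agenda and apply the matching rule.

\begin{description}
\item[\textsc{Link}.] The constraint is a shift $X=wY$. Record it as \emph{kept}. Let $R,S$ be the roots of $X,Y$, and put $d=h(X)$ and $d'=|w|+h(Y)$.
\begin{itemize}
\item If $R=S$, mark $R$ in case $d\ne d'$.
\item If $R\ne S$ and $d\le d'$, delete the first $d$ letters of $w\,\omega(Y)$. The remainder has the form $z\,\omega(B)$, where $B$ lies on the path from $Y$ to $S$ and $z$ is a suffix of $w$ or of the word of one link. Add the link $R=zB$.
\item If $R\ne S$ and $d>d'$, delete the first $d'$ letters of $\omega(X)$, write the remainder as $z\,\omega(B)$ in the same way, and add the link $S=zB$.
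\end{itemize}
When an unknown ceases to be a root, the fork it held, if any, returns to the agenda.

\item[\textsc{Hold}.] The constraint is a fork whose left side has height $0$, and the root of that left side holds no fork. The root now holds this fork.

\item[\textsc{Merge}.] The constraint is a fork $X=\bigcup_{a\in A}aY_a$ with $h(X)=0$, and the root of $X$ holds $X'=\bigcup_{a\in A'}aY'_a$. For each $a\in A\cap A'$, put $Y_a=\eps Y_a'$ on the agenda. In both forks, mark the branches at letters outside $A\cap A'$. Discard both forks, and let the root hold $X'=\bigcup_{a\in A\cap A'}aY'_a$.

\item[\textsc{Cut}.] The constraint is a fork $X=\bigcup_{b\in A}bY_b$ with $h(X)>0$. Let $a$ be the first letter of $\omega(X)$. Mark every $Y_b$ with $b\ne a$. If $a\in A$, put the shift $X=aY_a$ on the agenda, and otherwise mark $X$. Discard the fork.
\end{description}

The rule \textsc{Link} does not check that the deleted prefix is the word it ought to be. If it is not, both roots are empty in every model, and the new link is true anyway. For example, from $X=12\,Y$ and $X=2\,Z$ the rule derives $Z=2\,Y$. The discovery that all three sets are empty is left to the next phase.

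\subsection{Saturated Systems}\label{sec:sat}

Suppose the agenda is empty. Both sides of a kept shift now lie in one component. By the \emph{shifts} of a component we mean its links and its kept shifts. A component is \emph{marked} if it contains a marked unknown.

Every shift $X=wY$ of an unmarked component satisfies $h(X)=|w|+h(Y)$. Indeed, \textsc{Link} either establishes this equality or marks the component, and later links change both heights by the same amount. An unmarked component is \emph{coherent} if $\omega(X)=w\,\omega(Y)$ for all its shifts.

For an unmarked component and a \emph{level} $\ell\ge0$, form the following graph. Its vertices are the unknowns of height at least $\ell$ and the shifts whose left side has height at least $\ell$. A shift is adjacent to each of its two sides that is a vertex. The connected parts of this graph are the \emph{lanes} at level $\ell$. Each lane at level $\ell\ge1$ is contained in a lane at level $\ell-1$, and there is just one lane at level $0$.

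A shift $X=wY$ \emph{covers} $\ell$ if $h(X)\ge\ell>h(Y)$. Its \emph{letter at} $\ell$ is then letter number $h(X)-\ell+1$ of $w$.

We construct $\varphi$ as follows. An inner unknown is counted with the component of its shift.
\begin{enumerate}[(1)]
\item Mark every unmarked component that is not coherent.
\item In the components still unmarked, assign provisional names. An unknown of height $\ell$ receives $(\ell,L)$, where $L$ is its lane at level $\ell$. The inner unknown $Z_j$ of a shift $X=wY$ receives $(\ell,L)$, where $\ell=h(X)-j$ and $L$ is the lane of the shift at level $\ell$.
\item Mark any two members of a group that have the same provisional name.
\item While the root of a marked component holds a fork with an unmarked branch, mark that branch.
\item Define the \emph{live} components inductively. An unmarked component is live if its root holds no fork, or holds a fork with a branch in a live component. Let $\varphi$ be the provisional name on live components and $0$ elsewhere.
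\end{enumerate}

\subsection{Correctness of the Algorithm}

After a lemma on lanes, we prove three things: the algorithm draws only valid conclusions, it terminates within the stated time, and its result is a naming. Together they give Theorem~\ref{thm:naming}.

\begin{lemma}[Lanes]\label{lem:lanes}
An unmarked component is coherent if and only if, for every $\ell\ge1$, any two shifts that cover $\ell$ and lie in one lane at level $\ell$ have the same letter at $\ell$. In a coherent component, the words $\omega(X)$ of the unknowns in a lane at level $\ell$ have the same suffix of length $\ell$.
\end{lemma}
\begin{proof}
Suppose the component is coherent. For a shift $X=wY$ with $h(Y)\ge\ell$, the words $\omega(X)=w\,\omega(Y)$ and $\omega(Y)$ have the same suffix of length $\ell$. So this suffix is constant on each lane. The letter at $\ell$ of a covering shift in the lane is the first letter of that suffix.

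Conversely, take a shift $X=wY$ and $1\le\ell\le h(X)$. The $\ell$-th letters from the end of $\omega(X)$ and of $w\,\omega(Y)$ are the letters at $\ell$ of two shifts that cover $\ell$. Both shifts lie in the lane of $X$, so the letters agree.
\end{proof}

\begin{lemma}[Correspondence]\label{lem:sound}
Every model of the given system satisfies all constraints that the rules create, and assigns $\emptyset$ to all marked unknowns. Moreover, $\varphi$ satisfies \textup{(N1)}.
\end{lemma}
\begin{proof}
Fix a model. We use two facts about words $v,v'$ and sets $R,S$.
\begin{enumerate}[(a)]
\item If $vR=v'S$ and $|v|\le|v'|$, then $R=v''S$, where $v''$ is $v'$ without its first $|v|$ letters. If $S$ is empty, then so is $R$. Otherwise $v$ is a prefix of $v'$ and can be cancelled.
\item If $vR=v'R$ and $v\ne v'$, then $R$ is empty. Otherwise, comparing shortest elements gives $|v|=|v'|$, and then comparing prefixes gives $v=v'$.
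\end{enumerate}
These facts justify \textsc{Link} and step (1). In \textsc{Merge}, the sets $X$ and $X'$ both equal the root, and we compare their elements by first letter. In \textsc{Cut}, every element of $X$ begins with $a$.

By Lemma~\ref{lem:lanes}, an unknown with provisional name $(\ell,L)$ equals $vR$, where $R$ is the root and $v$ is the common suffix of length $\ell$ belonging to $L$. So equal provisional names denote equal sets. This justifies step (3), since two equal disjoint sets are empty. If one unknown of a component is empty, then all are. This justifies step (4).

It remains to show that the roots of non-live components are empty. If not, take a shortest word contained in any such root $R$. The component of $R$ is unmarked, so $R$ holds a fork whose branches all lie in non-live components. The chosen word then has a proper suffix in the root of one of these components, a contradiction.
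\end{proof}

\begin{lemma}[Termination]\label{lem:time}
The construction of $\varphi$ meets the time bounds of Theorem~\ref{thm:naming}.
\end{lemma}
\begin{proof}
\emph{The rules.} Let $m$ be the size of the system. Fewer than $m$ links are made, and each returns at most one fork to the agenda. Both \textsc{Merge} and \textsc{Cut} reduce the number of forks. A \textsc{Merge} does $O(1+|A|+|A'|)$ work on lists, creates $|A\cap A'|$ shifts, and reduces the total number of branches by $|A\cup A'|$. A \textsc{Cut} does $O(1+|A|)$ work on lists, creates at most one shift, and removes $|A|$ branches. Hence there are $O(m)$ rule applications and $O(m)$ work on lists in all.

We keep the components in the link/cut trees of Sleator and Tarjan \cite{ST}. These support linking a root and exposing the path from a vertex to its root as a splay tree, in amortized time $O(\log m)$. In each splay-tree node we store the total word length of its subtree. Within the same bound we can then find the root of $X$, the height $h(X)$, and the link containing a given letter of $\omega(X)$. All lengths are $O(mn)$. So each rule application costs amortized time $O(\log n)$, apart from the work on lists.

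\emph{The lanes.} In each unmarked component, process the unknowns by decreasing height. Using a union-find structure, unite each unknown with all shifts of which it is a side. Once all unknowns of height at least $\ell$ have been processed, the sets that contain them are the lanes at level $\ell$.

Each set containing a shift keeps a \emph{leader}, a shift in the set whose right side has least height. Suppose two sets are united while we process height $\ell$, and their leaders $e,e'$ have right sides of heights $g\ge g'$. Both shifts cover all levels $\ell'$ with $\ell\ge\ell'>g$. We compare their letters on these levels by one equality test of stored words, and keep $e'$ as leader.

If the test fails at some level, then $e$ and $e'$ lie in one lane at that level, and the component is incoherent by Lemma~\ref{lem:lanes}. As long as the tests succeed, every shift agrees with its leader at all levels that it covers and that do not exceed the current height. So if all tests succeed, the component is coherent by the same lemma.

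We use union by size without path compression, and record the height at which each union was made. The lane of any unknown or shift at any level can then be found afterwards in time $O(\log n)$. Steps (3)--(5) need only sorting and graph searches.

\emph{Empty words.} If all shifts have the empty word, then all heights are $0$ and \textsc{Cut} never applies. Every unmarked component is coherent and forms a single lane. So the components can be kept in an ordinary union-find structure \cite{Tarjan} and serve as their own names. The total time is $O(m\,\alpha(m))$.
\end{proof}

\begin{lemma}[Correctness of Names]
The map $\varphi$ satisfies \textup{(N2)}, \textup{(N3)} and \textup{(N4)}.
\end{lemma}
\begin{proof}
Property (N4) is ensured by step (3). Marked unknowns are named $0$. The two sides of a kept shift or link with the empty word are either both named $0$, or have the same height and lane. This gives (N2), also for the shifts created by the rules.

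For (N3), we associate a profile $\nxt(\nu)$ with a name $\nu$ that is in use.
\begin{itemize}
\item $\nxt(0)$ is identically $0$.
\item Let $\nu=(\ell,L)$ with $\ell\ge1$. The lane $L$ contains a shift covering $\ell$, and all such shifts have the same letter $a$ at $\ell$. The profile $\nxt(\nu)$ sends $a$ to $(\ell-1,L')$, where $L'\supseteq L$, and all other letters to $0$.
\item For $\nu=(0,L)$, $\nxt(\nu)$ is the profile of the fork held by the root. It is undefined if there is no such fork.
\end{itemize}
By the definition of liveness, $\nxt(\nu)$ is never identically $0$ when $\nu\ne0$. Call a fork with left side $X$ \emph{good} if $\nxt(\varphi(X))$ is defined and equals its profile. It suffices to show that all forks of the expansion are good.

The one-branch forks obtained by expanding a kept shift are good by construction. A fork held at the end is good by definition if its component is live. Otherwise all its branches are named $0$, by step (4) or step (5), and it is again good.

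We treat the discarded forks by backward induction on the time at which they were discarded.

In \textsc{Cut}, the branches other than $Y_a$ are named $0$. If $a\in A$, the fork has the same left side and profile as the good fork $X=aY_a$. If $a\notin A$, its left side is also named $0$.

In \textsc{Merge}, the unknowns $X$ and $X'$ are joined by links with empty words, so $\varphi(X)=\varphi(X')$. By (N2) and the marks, both discarded forks have the same profile as the new fork. The new fork is held at the end or discarded later, so it is good.
\end{proof}

\section{Higher-Order Pattern Unification}\label{sec:ho}

\subsection{Problem Formulation}

We use the concrete syntax of \cite[Section 3.1]{CP}. Terms are simply typed, $\beta$-normal and $\eta$-long, except that the arguments of metavariables $H$ and recursion constants $\rc r$ are left unexpanded.
\[
T::=\lambda\bar x.\,t\qquad\qquad t::=h\,T_1\cdots T_m\ \mid\ H\,\bar y\ \mid\ \rc r\,\bar y\qquad\qquad h::=c\mid x
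\]
Here $t$ has base type. The terms $H\,\bar y$ and $\rc r\,\bar y$ are \emph{calls}. In this section the variables $\bar y$ of a call are pairwise distinct.

A \emph{problem} consists of equations $T\doteq T'$ between closed terms of the same type, and one closed definition $\rc r=_d\lambda\bar x.\,h\,T_1\cdots T_m$ for each recursion constant. Its size $n$ is its number of symbol occurrences.

A \emph{tree} is a possibly infinite term without recursion constants, taken up to renaming of bound variables. Every definition begins with a head, so a system of definitions has exactly one solution in trees: any two solutions agree to depth $d$, by induction on $d$. We call this fact \emph{uniqueness of solutions}. It lets every term denote a tree, and the trees so denoted are the \emph{rational} ones.

A \emph{substitution} $\theta$ maps metavariables to closed trees of the same type. If $\theta(H)=\lambda\bar x.\,t$, applying $\theta$ replaces each call $H\,\bar y$ by $[\bar y/\bar x]t$. A \emph{unifier} makes the two sides of every equation denote the same tree. A unifier $\sigma$ is \emph{most general} if every unifier $\theta$ is $\sigma$ followed by some substitution $\rho$, and $\rho$ can be chosen rational whenever $\theta$ is. The unifier we construct is rational, so it is also most general in the sense of \cite{CP}, where all substitutions are rational.

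\subsection{Preprocessing}\label{sec:pre}

\paragraph{Removing definitions.}
Replace each recursion constant $\rc r$ by a fresh metavariable $H_r$, and its definition $\rc r=_d\lambda\bar x.\,t$ by the equation $\lambda\bar x.\,H_r\,\bar x\doteq\lambda\bar x.\,t$. By uniqueness of solutions, each unifier of the old problem extends to exactly one unifier of the new problem, and all unifiers of the new problem arise in this way. The extension of a rational unifier is rational. So it suffices to solve the new problem and forget the $H_r$.

Next, apply a fresh unary constructor to both sides of each equation, so that both sides have base type. Finally, rename all bound variables apart. The size remains $O(n)$.

\paragraph{Nodes.}
A \emph{node} is an occurrence of a subterm of base type, or an occurrence of a variable in head position. Nodes of the second kind are \emph{head leaves}. A node
\[
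u=h\,(\lambda\bar x_1.\,u_1)\cdots(\lambda\bar x_m.\,u_m)
\]
is \emph{rigid}. Its children are $u_1,\dots,u_m$, together with the head leaf $u_0=h$ if $h$ is a variable. We call $\bar x_a$ the \emph{binders of $u$ at $a$}. The \emph{label} of $u$ is $h$ if $h$ is a constructor, and the type of $h$ if $h$ is a variable. The label determines the types of the children and of the binders.

The nodes form the forest $\mathcal F$, with the letter $a$ on the edge from $u$ to $u_a$. We describe positions in trees by words in the same way, and place the $i$-th argument of a call at the letter $i$.

Let $\sim$ be the least equivalence on nodes such that:
\begin{enumerate}[(i)]
\item the two sides of each equation are related;
\item any two calls to the same metavariable are related;
\item if $u\sim v$ are rigid and have the same label, then $u_a\sim v_a$ for all children.
\end{enumerate}
Related nodes have the same type, and head leaves are related only to head leaves. A \emph{clash} is a pair of related rigid nodes with different labels.

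Computing $\sim$, or finding a clash, is first-order rational unification and takes time $O(n\,\alpha(n))$ \cite{Huet76}. One keeps a single rigid node for each class that has one. When two such classes are united, the children of their rigid nodes are paired and one of the two nodes is dropped.

For a substitution $\theta$, let the \emph{skeleton} $\sk_\theta(u)$ be the tree $u\theta$ with every free variable occurrence replaced by a placeholder that records only its type.

\begin{lemma}\label{lem:sk}
If $\theta$ is a unifier and $u\sim v$, then $\sk_\theta(u)=\sk_\theta(v)$. In particular, a problem with a clash has no unifier.
\end{lemma}
\begin{proof}
Having the same skeleton is an equivalence relation. It satisfies (i) because $\theta$ is a unifier, and (ii) because the skeleton of a call depends only on its metavariable. It satisfies (iii) because $\sk_\theta(u_a)$ is obtained from $\sk_\theta(u)$ by passing to the child $a$ and replacing the binders at $a$ by placeholders. Finally, the skeleton of a rigid node determines its label.
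\end{proof}

\paragraph{The position system.}
Assume there is no clash. The system $\mathcal L$ has an unknown $[u,x]$ for each node $u$ and each variable $x$ free in $u$, and an unknown $[H,i]$ for each argument place of each metavariable. It has one further unknown with a zero constraint. We write $[u,x]$ for this last unknown when $x$ is not free in $u$. The constraints are as follows.
\begin{enumerate}[(E1)]
\item For rigid $u$ and $x$ free in $u$: the fork $[u,x]=\bigcup_a a\,[u_a,x]$, taken over the children $u_a$ in which $x$ is free.
\item For each call $u=H\,y_1\cdots y_k$ and each $i$: the shift $[u,y_i]=\eps\,[H,i]$.
\item For rigid $u\sim v$ whose $j$-th binders at $a$ are $x$ and $y$: the shift $[u_a,x]=\eps\,[v_a,y]$.
\item For each metavariable $H$: the unknowns $[H,i]$ form a group.
\end{enumerate}
In (E3) we use only one fixed rigid node $v$ from each class. The other instances follow by transitivity, both in models and for names. Thus $\mathcal L$ has size $O(N)$, and all its shifts have the empty word.

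\begin{lemma}\label{lem:model}
Let $\theta$ be a unifier. Interpret $[u,x]$ as the set of positions of $x$ in $u\theta$, and $[H,i]$ as the set of positions of $x_i$ in $t$, where $\theta(H)=\lambda\bar x.\,t$. This is a model of $\mathcal L$.
\end{lemma}
\begin{proof}
Constraints (E1) and (E4) are immediate. Constraint (E2) holds because the arguments of a call are distinct. The two sets in (E3) can be read off from $\sk_\theta(u)$ and $\sk_\theta(v)$, which are equal by Lemma~\ref{lem:sk}.
\end{proof}

\begin{lemma}\label{lem:compress}
$\mathcal L$ is the expansion of a system of size $O(n)$, which can be built in time $O(n\log n)$. Any given unknown $[u,x]$ can be located in that system in time $O(\log n)$.
\end{lemma}
\begin{proof}
Fix a variable $x$ with $k\ge1$ occurrences. The nodes in which $x$ is free form a subtree of $\mathcal F$ with $k$ leaves. Retain the unknowns at its root, its leaves, its branching nodes, and the children of its branching nodes. There are $O(k)$ of these.

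The other unknowns $[u,x]$ lie on chains of one-branch forks and occur in no other constraint. Replace each chain between two retained unknowns by a single shift. Its word is stored, because the chain follows a path of $\mathcal F$.

The branching nodes are the lowest common ancestors of occurrences that are consecutive in preorder. Their relevant children are found by ancestor queries. An omitted unknown $[u,x]$ lies on the shift that ends at the first retained node for $x$ after $u$ in preorder, and binary search finds that node.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

\begin{enumerate}[(1)]
\item Compute $\sim$. Fail if there is a clash.
\item Compute a naming $\varphi$ of $\mathcal L$ by Theorem~\ref{thm:naming}. Fail if $\varphi[u,x]=0$ for some head leaf $u=x$.
\item Return the substitution $\sigma$ defined next.
\end{enumerate}

We call $\varphi[u,x]$ the \emph{name of $x$ at $u$}. Lemma~\ref{lem:names} below shows that all nodes of a class $K$ have the same set $\nm(K)$ of nonzero names. It also shows that at each node of $K$, each of these names belongs to exactly one variable, whose type depends only on the name. Fix an order on $\nm(K)$. For $u\in K$, let $\args(u)$ list the corresponding variables of $u$ in this order.

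For each class $K$ that contains a call, introduce a fresh symbol $g_K$.
\begin{itemize}
\item If $K$ consists of calls only, then $g_K$ is a metavariable.
\item Otherwise $g_K$ is a recursion constant, and we choose a rigid node $u_K\in K$.
\end{itemize}
For a node $u$, let $\widehat u$ be obtained from $u$ by replacing each call $v$ with $g_{K}\,\args(v)$, where $K$ is the class of $v$. Now define
\begin{equation}\label{eq:sigma}
g_K=_d\lambda\,\args(u_K).\ \widehat{u_K}
\qquad\text{and}\qquad
\sigma(H)=\lambda\bar y.\ \widehat{H\,\bar y}.
\end{equation}
The first equation is used for the recursion constants $g_K$. In the second, $H\,\bar y$ is any call to $H$. The choice does not matter, by (E2) and (N2).

As an example, take equation \eqref{eq:ex} and put $X_i=[F,i]$. Up to shifts with the empty word, the system is
\[
X_1=1\,X_2,\qquad X_2=1\,X_1,\qquad X_3=1\,X_3\ \cup\ 2\,0\,V,
\]
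where $V$ belongs to the head leaf $z$. The first two constraints disagree about heights, so $X_1$ and $X_2$ are named $0$. The component of $X_3$ is live because that of $V$ is. Thus $F$ retains only its third argument, and \eqref{eq:sigma} is the unifier given in the introduction.

\subsection{Correctness of the Algorithm}

We first show that names match up the variables of related nodes. We then show that $\sigma$ is a most general unifier, and finally bound its size and the running time.

\begin{lemma}\label{lem:names}
Every naming $\varphi$ of $\mathcal L$ has the following properties.
\begin{enumerate}[(a)]
\item Distinct variables have distinct names at a node, unless both are named $0$.
\item If $u\sim v$ and $\varphi[u,x]\ne0$, then $\varphi[v,y]=\varphi[u,x]$ for some $y$ of the same type as $x$.
\item Let $u\sim v$ be rigid and let $\varphi[u_a,x]=\varphi[v_a,y]\ne0$. Then either $x$ and $y$ are the $j$-th binders of $u$ and $v$ at $a$ for the same $j$, or $\varphi[u,x]=\varphi[v,y]\ne0$.
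\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use induction on the node. For a call, the claim follows from (N2) and (N4). A head leaf has only one variable. Suppose $u$ is rigid and $\varphi[u,x]=\varphi[u,y]\ne0$. By (N3), we have $\varphi[u_a,x]=\varphi[u_a,y]\ne0$ for some $a$, and so $x=y$.

(b) Consider the pairs $u\sim v$ for which (b) holds in both directions. They form an equivalence relation. It satisfies (i) because the sides of an equation are closed, and (ii) by (E2) and (N2). To check (iii), let $u,v$ be such a pair of rigid nodes, and let $\varphi[u_a,x]\ne0$.
\begin{itemize}
\item If $x$ is the $j$-th binder of $u$ at $a$, let $y'$ be the $j$-th binder of $v$ at $a$. Then $\varphi[v_a,y']=\varphi[u_a,x]$ by (E3) and (N2).
\item Otherwise $x$ is free in $u$, and $\varphi[u,x]\ne0$ by (N3). Choose $y'$ of the same type with $\varphi[v,y']=\varphi[u,x]$. The two forks have the same profile by (N3), so again $\varphi[v_a,y']=\varphi[u_a,x]$.
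\end{itemize}
In both cases $y'$ has the type of $x$. So the relation satisfies (iii), and it therefore contains $\sim$.

(c) The variable $y'$ just constructed equals $y$, by (a).
\end{proof}

\begin{theorem}[Correctness of Unifiers]\label{thm:correct}
If the algorithm fails, the problem has no unifier. Otherwise $\sigma$ is a most general unifier.
\end{theorem}
\begin{proof}
Failure in step (1) is justified by Lemma~\ref{lem:sk}. In the model given by a unifier (Lemma~\ref{lem:model}), the unknown of a head leaf is $\{\eps\}$. By (N1) its name is not $0$, which justifies failure in step (2).

Suppose the algorithm does not fail. The free variables of $\widehat u$ are exactly those with a nonzero name at $u$. This holds for calls by definition, for head leaves by step (2), and for rigid nodes by induction and (N3). Hence the definitions in \eqref{eq:sigma} are closed. They begin with heads, their calls have distinct arguments, and they are well typed by Lemma~\ref{lem:names}. The tree $u\sigma$ is the one denoted by $\widehat u$.

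\textbf{(Part 1: $\sigma$ is a unifier.)}
Let $\langle u\rangle$ be $u\sigma$ with each free variable replaced by its name at $u$. We show by induction on $d$ that $\langle u\rangle$ and $\langle v\rangle$ agree to depth $d$ whenever $u,v$ lie in the same class $K$.

If $K$ consists of calls, both trees are $g_K$ applied to $\nm(K)$. If $K$ consists of head leaves, both are the single element of $\nm(K)$. In the remaining case, every call $u\in K$ satisfies $\langle u\rangle=\langle u_K\rangle$ by \eqref{eq:sigma}. We may therefore assume that $u$ and $v$ are rigid, and they then have the same label.

The child $a$ of $\langle u\rangle$ is obtained from $\langle u_a\rangle$ by binding the names of the binders at $a$, and changing every other name $\varphi[u_a,x]$ to $\varphi[u,x]$. By Lemma~\ref{lem:names}(c), the same operation produces the child $a$ of $\langle v\rangle$ from $\langle v_a\rangle$. These two trees $\langle u_a\rangle$ and $\langle v_a\rangle$ agree to depth $d-1$, so the claim follows.

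The two sides of an equation are closed and related. Hence they become equal under $\sigma$.

\textbf{(Part 2: $\sigma$ is most general.)}
Let $\theta$ be any unifier. By Lemma~\ref{lem:model} and (N1), no variable named $0$ at $u$ occurs free in $u\theta$. Replace each free variable of $u\theta$ by its name. The resulting tree depends only on the class $K$ of $u$: related nodes have the same skeleton by Lemma~\ref{lem:sk}, and each name occupies the same positions in them by Lemma~\ref{lem:names}(b) and (N1). Abstract this tree over $\nm(K)$ to obtain a closed tree $\tau_K$.

Define $\rho(g_K)=\tau_K$ for the metavariables $g_K$. If we replace every symbol $g_K$ by $\tau_K$, then $\widehat v$ becomes $v\theta$ for each call $v$. Hence $\widehat u$ becomes $u\theta$ for each node $u$. So the trees $\tau_K$ solve the definitions in \eqref{eq:sigma} once $\rho$ has been applied to them.

By uniqueness of solutions, each recursion constant $g_K$ denotes $\tau_K$ after $\rho$ is applied. It follows that $\rho$ takes $\sigma(H)$ to $\theta(H)$ for every $H$.

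Finally, each $\rho(g_K)$ is some $\theta(H)$ with unused parameters deleted and the others permuted. It is therefore rational if $\theta$ is.
\end{proof}

\begin{theorem}[Size and Time]\label{thm:cost}
The substitution $\sigma$ can be written in size $O(n)$. The algorithm can be run in time $O(n\log n)$, and also in time $O(N\alpha(N))$.
\end{theorem}
\begin{proof}
The bodies in \eqref{eq:sigma} may overlap, so we share them. In the body of $g_K$, replace each maximal proper subterm that comes from a chosen node $u_{K'}$ by the call $g_{K'}\,\args(u_{K'})$. By uniqueness of solutions, the denoted trees do not change. The bodies now come from disjoint parts of the input.

For each class $K$ that contains a call, $|\nm(K)|$ is at most the number of arguments of any call in $K$. So replacing a call does not increase its size. The parameter list of $g_K$ and the one additional call that replaces $u_K$ can be charged to a call in $K$. The value $\sigma(H)$ can be charged to a call to $H$. The total size is $O(n)$.

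For the first time bound, apply Theorem~\ref{thm:naming} to the system of Lemma~\ref{lem:compress}, and build the shared bodies from the leaves of $\mathcal F$ upwards. The variables of $\args(u_K)$ are the free variables of the body just built. To order them, and the arguments of calls, we look up and sort their names. This requires $O(n)$ names in all, each found in time $O(\log n)$.

For the second bound, compute all lists of free variables from the leaves upwards and build $\mathcal L$ itself in time $O(N)$. Then use the last part of Theorem~\ref{thm:naming}. Names are now integers of magnitude $O(N)$, and one bucket sort orders all the argument lists.
\end{proof}

Theorems~\ref{thm:correct} and~\ref{thm:cost} prove Theorem~\ref{thm:main}.

\section{Repeated Arguments}\label{sec:rep}

We now allow the variables of a call to repeat. Most general unifiers are lost, and so are finite complete sets of unifiers. Let all variables have base type and put
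\begin{equation}\label{eq:r}
\rc r=_d\lambda x.\,c\,(\rc r\,x)\,(\rc r\,x)\,x .
\end{equation}
The equation $\lambda x.\,Z\,x\,x\doteq\lambda x.\,\rc r\,x$ says that $Z=\lambda x\,y.\,t$, where $t$ has the shape of $\rc r\,x$ and has either $x$ or $y$ as the third argument of each $c$. Infinitely many of these solutions are rational, and none is an instance of another. The next two theorems prove Theorem~\ref{thm:rep}.

\subsection{The Algorithm}

The removal of definitions, the relation $\sim$, and Lemma~\ref{lem:sk} do not depend on distinctness. We use them again and assume that there is no clash.

For a class $K$ with a rigid node $u$, let $K\cdot a$ be the class of $u_a$, and extend this partial operation to words. A word $w$ is a \emph{head position} of $K$ if $K\cdot w$ is a class of head leaves. We record, for one word $w$ at a time, which variable every node has at position $w$. The symbol $\bullet$ stands for a variable bound inside the node.

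A \emph{state} is a function $f$, defined on a union of classes, with $f(u)\in\FV(u)\cup\{\bullet\}$ and the following properties.
\begin{enumerate}[(S1)]
\item On each class in its domain, the values are all $\bullet$, or are all variables of one type.
\item If the calls to $H$ receive variables, then there is an $i$ with $f(H\,y_1\cdots y_k)=y_i$ for all these calls.
\item If $u\sim v$ are rigid and $f(u_a)$ is the $j$-th binder of $u$ at $a$, then $f(v_a)$ is the $j$-th binder of $v$ at $a$.
\end{enumerate}
The \emph{initial state} is defined on the head leaves and sends each to its variable.

A state $f'$ is an \emph{$a$-successor} of $f$ if two conditions hold. First, its domain is the union of the classes $K$ for which $K\cdot a$ lies in the domain of $f$. Second, for each rigid $u$ in this domain, $f'(u)=f(u_a)$ if $f(u_a)$ is a variable free in $u$, and $f'(u)=\bullet$ otherwise.

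Let $\mathcal S$ be the largest set of states in which every state has an $a$-successor for each letter $a$ of $\mathcal F$. There are $2^{O(n\log n)}$ states, so repeated deletion computes $\mathcal S$ in time $2^{O(n\log n)}$. The algorithm accepts if the initial state belongs to $\mathcal S$.

\begin{theorem}
If the problem has a unifier, the algorithm accepts. If the algorithm accepts, the problem has a rational unifier.
\end{theorem}
\begin{proof}
Let $\theta$ be a unifier. If $w$ is a head position of the class of $u$, then $u\theta$ has a variable at $w$, by Lemma~\ref{lem:sk} and induction on $w$. Let $f_w(u)$ be this variable if it is free in $u\theta$, and $\bullet$ otherwise. Properties (S1) and (S3) follow from Lemma~\ref{lem:sk}, and (S2) follows by inspecting $\theta(H)$ at $w$. The state $f_\eps$ is initial, and $f_{aw}$ is an $a$-successor of $f_w$. So all the $f_w$ belong to $\mathcal S$.

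Conversely, suppose the initial state $f_\eps$ lies in $\mathcal S$. Fix an $a$-successor in $\mathcal S$ for each state of $\mathcal S$ and each $a$, and let $f_{aw}$ be the chosen $a$-successor of $f_w$. For each state, also fix the indices in (S2).

For a node $u$ in a class $K$, we define a tree $t(u)$. Its shape is obtained by unfolding the labels and children of the classes, starting from $K$. At a class consisting only of calls we put a fresh metavariable without arguments, one for each such class. It remains to place a variable at each head position $w$.
\begin{itemize}
\item If $f_w(u)$ is a variable, we place it at $w$.
\item Otherwise, write $w=p\,a\,w'$, where $aw'$ is the shortest suffix such that $f_{aw'}$ is $\bullet$ on $K\cdot p$. For rigid $v\in K\cdot p$, the value $f_{w'}(v_a)$ is then the $j$-th binder of $v$ at $a$, and $j$ does not depend on $v$ by (S3). We place at $w$ the $j$-th variable bound at the child $a$ of position $p$.
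\end{itemize}
By (S1) and induction on $w$, the variable placed has the type of the head leaves in $K\cdot w$. So $t(u)$ is well typed.

If $f_w$ is $\bullet$ on $K\cdot a$, then $f_{aw}$ is $\bullet$ on $K$. From this and the definition of successors, a rigid node $u=h\,(\lambda\bar x_1.\,u_1)\cdots(\lambda\bar x_m.\,u_m)$ satisfies
\[
t(u)=h\,(\lambda\bar x_1.\,t(u_1))\cdots(\lambda\bar x_m.\,t(u_m)).
\]
Define $\theta(H)$ in the same way as the trees of its calls, but place its $i$-th parameter at $w$ whenever $i$ is the index fixed for $f_w$ and $H$. Then $u\theta=t(u)$ for all calls by (S2), and hence for all nodes by induction. For a closed node, $t(u)$ depends only on its class. So $\theta$ is a unifier.

Finally, consider the subtree at a position $p$ of the body of $\theta(H)$, where the calls to $H$ lie in $K$. Its shape and its internally bound variables are determined by $K\cdot p$. A free variable at its position $w$ is determined by $p$ and the state $f_w$, because the states $f_{p'w}$ for the suffixes $p'$ of $p$ are computed from $f_w$.

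The subtree therefore has at most $|\mathcal S|$ free variables. Up to renaming, it is determined by $K\cdot p$ and an equivalence relation on a subset of $\mathcal S$. There are finitely many possibilities, and one definition for each presents $\theta(H)$ as a rational tree.
\end{proof}

\subsection{The Lower Bound}

\begin{theorem}
Unifiability with repeated arguments is \textsc{ExpTime}-hard, even if all bound variables have base type and every metavariable has at most seven arguments.
\end{theorem}
\begin{proof}
Alternating polynomial space equals \textsc{ExpTime} \cite{CKS}. Take an alternating polynomial-space machine that halts on every branch and has two successors for each non-halting configuration. Given an input, the usual circuit encoding produces in polynomial time a 3-CNF formula $\psi(\bar p,\bar p_1,\bar p_2,\bar q)$ that is satisfiable in $\bar q$ exactly in the following cases:
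\begin{itemize}
\item $\bar p$ encodes an accepting configuration and $\bar p_1=\bar p_2=\bar p$;
\item $\bar p$ encodes an existential configuration and $\bar p_1=\bar p_2$ encodes one of its successors;
\item $\bar p$ encodes a universal configuration and $\bar p_1,\bar p_2$ encode its two successors.
\end{itemize}
The input is accepted if and only if each variable $z$ of $\psi$ can be given truth values $z(w)$, for $w\in\{1,2\}^*$, subject to three conditions. The values $\bar p(\eps)$ encode the initial configuration. We have $\bar p(aw)=\bar p_a(w)$ for $a=1,2$. And $\psi$ holds at every $w$.

For each variable $z$, take a metavariable $Z$ and the equation $\lambda x.\,Z\,x\,x\doteq\lambda x.\,\rc r\,x$, with $\rc r$ as in \eqref{eq:r}. Read $x$ as false and $y$ as true. A solution $Z=\lambda x\,y.\,t$ is then an arbitrary choice of values $z(w)$, given by the subterms of $t$ at the positions $w3$.

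For each $p$ in $\bar p$, with initial value $b\in\{x,y\}$, add
\[
\lambda x\,y.\,P\,x\,y\;\doteq\;\lambda x\,y.\,c\,(P_1\,x\,y)\,(P_2\,x\,y)\,b .
\]
This expresses the first two conditions.

For each clause, let $s_1,\dots,s_l$ be the at most seven assignments to its variables that satisfy it. Take a fresh metavariable $C$, and for each variable $z$ of the clause add
\[
\lambda x\,y.\,C\,s_1(z)\cdots s_l(z)\;\doteq\;\lambda x\,y.\,Z\,x\,y .
\]
A value of $C$ must have the shape of $\rc r\,x$, with one of its $l$ parameters at each position $w3$. If it has the $i$-th parameter there, the equations say that $s_i(z)=z(w)$ for every variable $z$ of the clause. So $C$ has a solution if and only if the clause holds at every $w$.
\end{proof}

The lower bound persists if only recursion constants take repeated arguments. Let $d$ be a new unary constructor. Replace each offending call $C\,\bar y$ by $\rc s_C\,\bar y$, where $\rc s_C=_d\lambda\bar x.\,d\,(C\,\bar x)$, and apply $d$ to the body of the other side of its equation.

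\section{Related Work}

The closest work is that of Chen and Pfenning \cite{CP}, which introduced the problem, proved decidability and the existence of most general unifiers, and named complexity as future work. We know of no earlier polynomial bound for it. The underlying trees are Huet's regular B\"ohm trees, whose equality he showed to be decidable \cite{Huet98}. For finite terms, pattern unification is due to Miller \cite{Miller}, and Qian \cite{Qian} gave a linear-time algorithm. We claim no improvement in the finite case.

The almost-linear method for first-order rational unification goes back to Hopcroft and Karp's equivalence test for automata \cite{HK} and to Huet \cite{Huet76}; see also Jaffar \cite{Jaffar}. We use it to compute $\sim$, and \textsc{Merge} is its decomposition step. The sweep by decreasing height resembles the top-down order of Paterson and Wegman \cite{PW}.

Describing a $\lambda$-term by a skeleton and a set of positions for each variable is a known idea. Maziarz et al.\ \cite{Maziarz} use it to hash finite terms modulo $\alpha$-equivalence. Levy and Villaret \cite{LV} likewise separate first-order structure from constraints on names in their quadratic algorithm for nominal unification. What Section~\ref{sec:sets} adds is a way to solve for unknown position sets under cyclic constraints without expanding the contracted paths.

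Two lines of work treat related equality problems without metavariables. Grabmayer and Rochel \cite{GR} decide unfolding equivalence in the $\lambda$-calculus with letrec in about quadratic time. Murawski, Ramsay and Tzevelekos \cite{MRT} decide equivalence of deterministic fresh-register automata in polynomial time.

Calls with repeated variables in finite terms are Prehofer's relaxed patterns \cite{Prehofer}. The device of reading positions from right to left, which underlies the states of Section~\ref{sec:rep}, is taken from the tree-automata method for linear language equations of Baader and Narendran \cite{BN} and Baader and K\"usters \cite{BK}.

\section{Conclusion}

Most general unifiers of higher-order rational patterns have linear size and can be computed deterministically in time $O(n\log n)$. For flattened problems the time is $O(n\,\alpha(n))$, and any further improvement would also improve the bound for first-order rational unification. The distinctness of arguments is essential to this efficiency, since without it unifiability is \textsc{ExpTime}-complete.

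We have not shown that the logarithm is necessary for nested input, and we have not been able to replace it by $\alpha(n)$. The main obstacle is the search for a letter at a given height in a growing component, which \textsc{Link} and \textsc{Cut} perform. Whether all problems can be solved in time $O(n\,\alpha(n))$ remains open.

\end{document}
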